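\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The largest non-bipartite hypergraphs without a Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellmann and Reiher proved that for $n\ge 8$ the balanced complete bipartite hypergraph is the unique largest $3$-uniform hypergraph on $n$ vertices without a Fano plane. We strengthen their theorem by determining, for every $n\ge7$, the exact number of edges beyond which a Fano-free hypergraph has to be bipartite. This number is $\frac{n-1}2\lfloor (n-1)^2/4\rfloor$ for $n\ge 11$, and it is $30$, $45$, $66$, $92$ for $n=7,8,9,10$. For odd $n\ge13$ exactly one non-bipartite hypergraph attains the bound.
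\end{abstract}
\maketitle

\section{Introduction}

The extremal graphs in Tur\'an's theorem~\cite{Turan} are partite, and they owe this property to their density rather than to their exact extremality. Erd\H{o}s~\cite{Er} showed that a triangle-free graph on $n$ vertices with more than $\lfloor (n-1)^2/4\rfloor+1$ edges is bipartite, and Brouwer~\cite{Br} found the corresponding sharp bound for all cliques. This article gives a result of the same kind for the Fano plane.

All our hypergraphs are $3$-uniform. A set of vertices is \emph{independent} if it contains no edge, and a hypergraph is \emph{bipartite} if its vertex set splits into two independent sets. The unique largest bipartite hypergraph on $n$ vertices is the balanced complete one, $B_n$, which has $\frac{n-2}2\lfloor n^2/4\rfloor$ edges. The \emph{Fano plane} is the hypergraph formed by the seven lines of the projective plane of order two. It is not bipartite, so $B_n$ is Fano-free.

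S\'os conjectured that no Fano-free hypergraph on $n\ge 7$ vertices has more edges than $B_n$ (see~\cite{BR} for the history). De Caen and F\"uredi~\cite{CF} proved this asymptotically. F\"uredi and Simonovits~\cite{FS} and, independently, Keevash and Sudakov~\cite{KS} proved it for large $n$. Finally, Bellmann and Reiher~\cite{BR} settled all $n\ge7$ and showed that $B_n$ is the only extremal hypergraph for $n\ge8$. There are by now counting~\cite{Mu}, $\ell_2$-norm~\cite{HLZ} and random~\cite{Ho} versions of these results, and Fang~\cite{Fa} obtained an exact theorem for another hypergraph whose extremal configuration is $B_n$.

Less is known about Fano-free hypergraphs with slightly fewer edges. The stability theorems of~\cite{FS,KS} imply that $e(B_n)-cn^2$ edges force bipartiteness if $c$ is small and $n$ is large. Hoppen, Lefmann and Odermann~\cite{HLO} made the approximate form of stability explicit, again for large $n$. To our knowledge the exact threshold has not been determined for any $n\ge8$.

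The construction that governs this problem is the following. Take disjoint sets $X$ and $Y$ of sizes $\lceil (n-1)/2\rceil$ and $\lfloor (n-1)/2\rfloor$, vertices $p\in X$ and $q\in Y$, and a further vertex $r$. The edges of $N_n$ are all triples from $X\cup Y\cup\{r\}$ \emph{except}
\begin{itemize}
\item those contained in $X$, in $Y$, in $(X\sm\{p\})\cup\{r\}$, or in $(Y\sm\{q\})\cup\{r\}$,
\item and the triples $pqz$ with $z\ne r$.
\end{itemize}

\begin{thm}\label{thm:main}
The largest number of edges of a Fano-free hypergraph on $n$ vertices that is not bipartite equals
\[
\frac{n-1}{2}\left\lfloor\frac{(n-1)^2}{4}\right\rfloor
\]
for every $n\ge 11$, and it equals $30$, $45$, $66$, $92$ for $n=7,8,9,10$, respectively. For $n\ge11$ the bound is attained by $N_n$, and for odd $n\ge13$ by no other hypergraph.
\end{thm}

For $n\ge11$ the bound is $e(B_n)-\binom{\lfloor n/2\rfloor}2$. For $n=8,9,10$ it is likewise smaller than $e(B_n)$, which is $48$, $70$, $100$. Thus Theorem~\ref{thm:main} contains the theorem of Bellmann and Reiher for $n\ge8$, and its proof does not use their theorem. The displayed formula is false for each $n\in\{7,8,9,10\}$. For even $n\ge12$ the result says that every Fano-free hypergraph with more than $\frac34\binom n3$ edges is bipartite. We do not classify the extremal hypergraphs when $n$ is even or at most $11$.

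The proof is an induction in which single vertices are deleted. Its main step is a study of the vertices whose deletion leaves a bipartite hypergraph. The orders $n\le12$ need separate arguments, and there we use the link multigraph method of~\cite{CF} in a way that owes much to~\cite{BR}. No computer calculations are involved.

\subsection*{Organisation.}
Section~\ref{sec:pre} contains the constructions and the tools for finding Fano planes. The inductive steps are developed in Section~\ref{sec:crit}. Small hypergraphs without a clique of order five are treated in Section~\ref{sec:small}, and those with such a clique in Section~\ref{sec:multi}. Section~\ref{sec:proof} puts these parts together.

\section{Preliminaries}\label{sec:pre}

\subsection{Holes}
A \emph{hole} of a hypergraph $H$ with vertex set $V$ is a triple that is not an edge, and a \emph{clique} is a set without holes. We write $h(H)$ for the number of holes and $h(S)$ for the number of holes in $S\subseteq V$. \emph{Degrees always count holes}: $d(x)$ and $d(xy)$ are the numbers of holes containing $x$ and $xy$. For $z\notin S$ let $L(z,S)$ be the graph of all pairs in $S$ that form a hole with $z$. We abbreviate $S\cup\{z\}$ and $S\sm\{z\}$ to $S+z$ and $S-z$, and identify graphs with their edge sets.

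Put $g(n)=h(B_n)=\min_a\bigl(\binom a3+\binom{n-a}3\bigr)$. Then
\[
g(n+1)-g(n)=\binom{\lfloor n/2\rfloor}2\qquad\text{and}\qquad \bigl(g(8),\dots,g(13)\bigr)=(8,14,20,30,40,55).
\]
Theorem~\ref{thm:main} asserts that the least possible number of holes is $5$, $11$, $18$, $28$ for $n=7,8,9,10$, and $g(n+1)$ for $n\ge11$. We often use that a vertex $v$ of maximum degree satisfies
\begin{equation}\label{eq:av}
h(H-v)\le \tfrac{n-3}n\, h(H).
\end{equation}

\subsection{Constructions}\label{sec:con}
Let $n\ge 11$. The hypergraph $N_n$ has $\binom{|X|+1}3+\binom{|Y|+1}3=g(n+1)$ holes. In a bipartition of $N_n$, two vertices of $X-p$ would share a class. This forces $Y-q$ into the other class, and then $X$ and $Y$ into opposite classes. No class is left for $r$, so $N_n$ is not bipartite.

Both $N_n-p$ and $N_n-q$ are bipartite. A Fano plane in $N_n$ would therefore contain $p$ and $q$, and hence the line $pqr$. The three perfect matchings of its other four points would form lines with $p$, $q$, $r$, one matching with each. But among these three vertices only $q$ forms edges with pairs from $X-p$, and only $p$ with pairs from $Y-q$. This excludes three points on one side as well as two points on each side. So $N_n$ is Fano-free.

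For the small cases take a six-set $X$, a four-set $K\subseteq X$, and $Y=\{y_1,\dots,y_4\}$. Let the holes be the triples in $Y$, the triples in $X$ not contained in $K$, and all $ky_1y_2$ and $ky_3y_4$ with $k\in K$. There are $28$ of them. A Fano plane would have exactly one line in $X$, and this line would lie in $K$. As five points always contain two lines, the plane would have at least three points in $Y$. It would thus contain $y_1y_2$ or $y_3y_4$, and the line through this pair would meet $K$, which is impossible. Deleting a vertex of $X\sm K$, then $y_4$, and then the other vertex of $X\sm K$ leaves $18$, $11$, and $5$ holes. All four hypergraphs contain the clique $K+y_1$, so they are not bipartite.

\emph{From now on all hypergraphs are Fano-free.}

\subsection{Finding Fano planes}
Each triple of a seven-set lies in one fifth of the Fano planes on that set. This gives the following.

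\begin{fact}\label{f:7}
Any seven vertices contain at least five holes.
\end{fact}

We use the two descriptions of the Fano plane that are also employed in~\cite{BR,FS,KS}. Call a perfect matching of a four-set $Q$ \emph{free} for $t\notin Q$ if both its pairs form edges with $t$. The first description says that \emph{the three vertices of an edge disjoint from $Q$ cannot be assigned distinct free matchings}.

The \emph{weight} of a pair with respect to a set $K$ disjoint from it is the number of vertices of $K$ with which it forms a hole. The weight of a matching, or of a set of vertices, is the total weight of its pairs.

\begin{lem}\label{l:clique}
Let $K$ be a clique of order $r\ge3$ and let $Q$ be a four-set disjoint from $K$. Then one perfect matching of $Q$ has weight at least $r$, or two have weight at least $r-1$ each, or all three have weight at least $r-2$ each. In particular, $Q$ has weight at least $r$.
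\end{lem}

\begin{proof}
For each matching consider the set of vertices of $K$ for which it is free. These three sets have no system of distinct representatives. Apply Hall's theorem.
\end{proof}

F\"uredi and Simonovits~\cite[Theorem~2.2]{FS} proved the following. Suppose that four graphs have the same $m\ge4$ vertices, and that the three perfect matchings of a four-set never belong to three different ones among them. Then they have at most $2\binom m2+2\lfloor m^2/4\rfloor$ edges in total. We only need the case $m=5$.

\begin{fact}\label{f:FS}
With respect to a clique of order four, any five further vertices have weight at least $8$.
\end{fact}

\begin{lem}\label{l:count}
Let $T$ be an edge and let $Y$ be a set of $b\ge3$ further vertices, of weight $\lambda$ with respect to $T$. For $z\notin T\cup Y$ let $\lambda_z$ be the number of holes $zty$ with $t\in T$ and $y\in Y$.
\begin{enumerate}
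\item[(a)] We have $\lambda+\frac{b-1}2\lambda_z\ge\binom b2$.
\item[(b)] If $b\ge4$, then $2\lambda\ge\binom b2$, and this inequality is strict for $b\ge6$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{l:clique} every four-set disjoint from $T$ has weight at least $3$. Sum this over the sets consisting of $z$ and three vertices of $Y$ for (a), and over the four-subsets of $Y$ for (b). Equality in (b) with $b\ge6$ would give each six-subset of $Y$ the weight $15/2$.
\end{proof}

For the second description, take three disjoint pairs. Their eight transversal triples split into two Pasch configurations, and two transversals belong to different configurations exactly if they share zero or two vertices. Call the matching \emph{blocked} if each configuration contains a hole. A Pasch configuration, together with the three edges that join the pairs to a seventh vertex, is a Fano plane.

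\begin{fact}\label{f:Pasch}
If $|S|=6$ and $z\notin S$, then every perfect matching of $S$ is blocked or contains a pair from $L(z,S)$.
\end{fact}

\subsection{A hypergraph on seven vertices}
Let $P$, $P'$, $C$ be disjoint sets of sizes $2$, $2$, $3$. We denote by $E_7$ the hypergraph on their union whose holes are $C$ and the six triples $P+c$ and $P'+c$ with $c\in C$.

\begin{lem}\label{l:E}
Suppose that $S=P\cup P'\cup C$ contains no holes other than those of $E_7$, and let $z\notin S$. Let $L$ consist of the pairs of $L(z,S)$ that do not join $P$ to $P'$. Then $|L|\ge6$. In case of equality, $L$ consists of the four pairs joining some $c\in C$ to $P\cup P'$, together with either $P$ and $P'$ or the two pairs in $C$ containing $c$.
\end{lem}

\begin{proof}
Consider two kinds of matchings with three pairs: those that match $C$ into $P\cup P'$, and those of the form $\{uc,P',C-c\}$ with $u\in P$ or $\{uc,P,C-c\}$ with $u\in P'$. The only possible transversal holes of a matching of the first kind are $C$ and one triple meeting $C$ in a single vertex. Matchings of the second kind have no transversal holes. So none of them is blocked, and $L$ meets them all.

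Let $|L|\le6$. By Hall's theorem, the first kind forces that either some $c\in C$ is joined in $L$ to all of $P\cup P'$, or $L$ consists of six pairs between $C$ and $P\cup P'$. In the latter case $L$ misses a matching of the second kind. In the former case the remaining pairs of $L$, of which there are at most two, meet the eight matchings of the second kind belonging to the other two vertices of $C$. Each of $P$, $P'$ and the two pairs in $C$ containing $c$ meets four of these, and any other pair meets at most one. Only the two stated choices meet all eight.
\end{proof}

\section{Critical vertices}\label{sec:crit}

\subsection{Rooted hypergraphs}
In this subsection $H$ is a non-bipartite hypergraph on $n$ vertices. A vertex $v$ is \emph{critical} if $H-v$ is bipartite. To \emph{root} $H$ at such a vertex means to fix a partition of $V-v$ into independent sets $X$ and $Y$, with $a=|X|\ge b=|Y|$. We then use the following notation.
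\begin{itemize}
\item $A$ and $B$ are the graphs of the pairs in $X$ and in $Y$ that form edges with $v$. Both are non-empty, because $H$ is not bipartite.
\item A set is \emph{mixed} if it meets both $X$ and $Y$. There are $M$ mixed holes avoiding $v$ and $Z$ mixed holes containing $v$. We put $\xi=M+Z-|A|-|B|$.
\item A vertex $z\ne v$ lies in $\kappa(z)$ mixed holes, and $\sigma(z)=\kappa(z)-\deg_{A\cup B}(z)$.
\end{itemize}
Direct counting gives
\begin{equation}\label{eq:root}
h(H)=\binom{a+1}3+\binom{b+1}3+\xi,\qquad \sum_{z\ne v}\sigma(z)=M+2\xi,
\end{equation}
as well as $d(x)=\binom a2+\sigma(x)$ for $x\in X$ and $d(y)=\binom b2+\sigma(y)$ for $y\in Y$. If $a\le b+1$, then $h(H)=g(n+1)+\xi$. Since $\binom a3+\binom{b+1}3\ge g(n)$, we also have
\begin{equation}\label{eq:M}
h(H-v)<g(n)\quad\Longrightarrow\quad M<\binom b2.
\end{equation}
Note that a mixed independent subset of $X\cup Y$ of size $s$ contains at least $\binom{s-1}2$ mixed holes.

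A \emph{star} is a non-empty graph with a vertex, called a \emph{centre}, that lies in all its edges. We call $H$ a \emph{double star} if it can be rooted so that $a=b$ and both $A$ and $B$ are stars.

\begin{lem}\label{l:double}
A double star on $n\ge9$ vertices has at least $g(n+1)$ holes. For $n\ge11$ equality holds only for $N_n$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be centres of $A$ and $B$. Put $m=b-1\ge3$, $t=|A|$ and $t'=|B|$. Suppose that $\xi<0$, or that $\xi=0$ and $m\ge4$.

Take $px\in A$, $qy\in B$, $x'\in X\sm\{p,x\}$ and $y'\in Y\sm\{q,y\}$. Give two points to $vx'y'$ if it is a hole, and one point to each hole transversal to $\{px,qy,x'y'\}$. By Fact~\ref{f:Pasch} at least two points are given out, and all go to mixed holes.

First fix $x$ and $y$, and choose $x'$ and $y'$ uniformly and independently. Each hole expects at most $1/(m-1)$ points, so $M+Z\ge2m-2$. By our assumption on $\xi$ this yields $t,t'\ge2$.

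Now choose $x'\in X-p$ uniformly, and then $x\ne x'$ uniformly among the $A$-neighbours of $p$. Choose $y'$ and $y$ independently in the same way. A given pair in $X-p$ equals $xx'$ with probability at most $2/(m(t-1))$. The expected score of a hole is therefore as follows, up to symmetry between the two sides. It is $1/m$ for the holes $pqz$ with $z\ne v$. It is at most $2/m^2$ for holes containing $v$, and at most $1/(mt')$ for the other holes containing $p$. For a hole with two vertices in $X-p$ it is at most $2/(m(t-1))$, or at most half of this if the hole avoids $q$.

So no hole expects more than $1/m$ points, with one possible exception if $t=2$, namely $q$ together with the two $A$-neighbours of $p$, and one if $t'=2$. The exceptions expect at most $2/m$ points. Writing $[\,\cdot\,]$ for indicators, we obtain
\[
2m\le M+Z+[t=2]+[t'=2]=\xi+(t+[t=2])+(t'+[t'=2])\le\xi+2m.
\]
Hence $\xi=0$ and $m\ge4$. It follows that $t=t'=m$ and that there are $2m$ mixed holes, each expecting exactly $1/m$ points. These must be the triples $pqz$ with $z\ne v$, and so $H\cong N_n$.
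\end{proof}

The next lemma locates further critical vertices.

\begin{lem}\label{l:second}
Let $H$ be rooted at $v$ with $M<\binom b2$, and let $z\in X$ be critical.
\begin{enumerate}
\item[(a)] If $a\ge b+2$ or $a=b+1\ge5$, then $z$ is a centre of $A$.
\item[(b)] If $a=b\ge 4$ and $H$ is not a double star, then $z$ is a centre of $A$, or $(X-z)\cup Y$ splits into two mixed independent sets of sizes $b$ and $b-1$. The second alternative does not occur if $b\ge6$, or if $b=5$, $h(H)\le40$ and $v$ has maximum degree.
\end{enumerate}
\end{lem}

\begin{proof}
A bipartition of $H-z$ induces a partition $I\cup J$ of $(X-z)\cup Y$, say with $|I|\ge|J|$. If $v$ can be added to $X-z$ without creating an edge, then $z$ is a centre of $A$. As $B\ne\emptyset$, this happens if $\{I,J\}=\{X-z,Y\}$, so assume otherwise. Since $M<\binom b2$, no mixed independent subset of $X\cup Y$ has more than $b$ vertices.

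If $a\ge b+2$, then $|I|>b$ and hence $I\subseteq X$. Now $J$ properly contains $Y$, which is impossible. If $a=b+1\ge5$, then $I$ and $J$ are mixed and of size $b$. This gives $M\ge2\binom{b-1}2\ge\binom b2$, a contradiction.

Let $a=b$. Then $I$ is mixed and of size $b$. If $J$ is not mixed, then $I=X-z+y$ and $J=Y-y$ for some $y\in Y$. If $I+v$ is independent, then $z$ is a centre of $A$. Otherwise $J+v$ is independent. Rooting $H$ at $y$ with classes $X$ and $J+v$ then gives stars with centres $z$ and $v$, contrary to the hypothesis.

If $J$ is mixed, then $M\ge\binom{b-1}2+\binom{b-2}2=(b-2)^2$. For $b\ge6$ this contradicts $M<\binom b2$. For $b=5$ it forces $M=9$, and $I$ consists of one vertex from one class and four from the other. That single vertex has degree at least $6+6$, whereas $d(v)=h(H)-29\le11$.
\end{proof}

\begin{lem}\label{l:bal}
Let $n\ge9$, $k=\lfloor n/2\rfloor$ and $M<\binom b2$. If all vertices of degree at least $\binom k2+\frac k2$ are critical, then $a\le b+1$.
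\end{lem}

\begin{proof}
Otherwise $a-1\ge k$. Apply Lemma~\ref{l:count}(b) to $X$ and an edge $f+v$ with $f\in B$. It yields some $x\in X$ with $d(x)\ge\binom{a-1}2+\frac{a-1}2$. So $x$ is critical, and it is a centre of $A$ by Lemma~\ref{l:second}(a). Every other $x'\in X$ now has $d(x')\ge\binom{a-1}2+a-2$, so it is critical and a centre of $A$ as well. This is absurd.
\end{proof}

\begin{lem}\label{l:star}
Let $a=b\ge4$, and let $A$ be a star with centre $p$ and $t$ edges, one of which is $px$. If $\sigma(z)\le\theta\le0$ for all $z\notin\{v,p,x\}$, then $t+\xi-b\theta\le\max(0,t-2)$.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{l:count} for the edge $vpx$ and the set $Y$. Let $m$ be the number of holes consisting of $p$ or $x$ and two vertices of $Y$, so that $\lambda=\binom b2-|B|+m$. Then
\[
b\theta\ge\sum_{y\in Y}\sigma(y)\ge M+Z+m-2|B|=t+\xi+\lambda-\binom b2.
\]
Hence $t+\xi-b\theta\le\frac{b-1}2\lambda_{x'}$ for every $x'\in X\sm\{p,x\}$. Moreover $\lambda_{x'}\le\kappa(x')\le\deg_A(x')\le1$. If $t<b-1$, we can choose $x'$ with $\deg_A(x')=0$. If $t=b-1$, we use $\lfloor (b-1)/2\rfloor\le b-3$.
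\end{proof}

\begin{lem}\label{l:large}
If $a=b+1\ge5$, then $\sigma(x)\ge0$ for some $x\in X$.
\end{lem}

\begin{proof}
Take $f\in B$ and use the notation of Lemma~\ref{l:count} for the edge $f+v$ and the set $X$. Put $D=2\binom a2-2\lambda$, and let $\mu$ be the least $\lambda_y$ with $y\in Y\sm f$. Then $D\le(a-1)\mu$ and $D\le\binom a2$, the latter strictly if $a\ge6$.

If $m$ holes consist of a vertex of $f$ and two vertices of $X$, then $D=2|A|-2m$. Therefore
\[
\sum_{x\in X}\sigma(x)\ge2m+(b-2)\mu-2|A|=(a-3)\mu-D.
\]
If all summands were negative, we would have $D\ge a+(a-3)\mu$. This gives $2\mu\ge a$ and then $D\ge\binom a2$, strictly if $a=5$. In all cases we have a contradiction.
\end{proof}

\subsection{The inductive steps}
A hypergraph $H$ on $n$ vertices is \emph{tame} if for every vertex $z$ the hypergraph $H-z$ is bipartite or has at least $g(n)$ holes. If $H$ is tame and not bipartite, then
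\begin{equation}\label{eq:tame}
d(z)\le\binom{\lfloor n/2\rfloor}2+h(H)-g(n+1)\qquad\text{for every non-critical vertex }z.
\end{equation}

\begin{prop}\label{p:odd}
Let $H$ be tame and non-bipartite, with $n\ge11$ odd. If $h(H)\le g(n+1)$, then $H\cong N_n$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:double} we may assume that $H$ is not a double star, and we seek a contradiction. For $n=2k+1$ we have $g(n)=\frac16k(k-1)(2k-1)$ and $g(n+1)=\frac13(k+1)k(k-1)$, whence $(n-3)g(n+1)<ng(n)$. By~\eqref{eq:av}, a vertex $v$ of maximum degree satisfies $h(H-v)<g(n)$. So it is critical, and we root $H$ at $v$. By~\eqref{eq:M}, \eqref{eq:tame} and Lemma~\ref{l:bal} we have $a=b$. Moreover $\sigma(z)\le\xi\le0$ for all non-critical $z$. By Lemma~\ref{l:second}(b), every critical vertex other than $v$ is a centre of $A$ or of $B$.

Suppose that neither $A$ nor $B$ is a star. Then~\eqref{eq:root} gives $M+2\xi\le2b\xi$, so $M=0$. For all $x\in X$ and $y\in Y$ there are pairs in $A$ and in $B$ avoiding $x$ and $y$. Hence $vxy$ is a hole by Fact~\ref{f:Pasch}. Thus $Z=b^2>|A|+|B|$, contrary to $\xi\le0$.

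So we may assume that $A$ is a star and $B$ is not. Lemma~\ref{l:star} applies with $\theta=\xi$ and gives the absurd inequality $t\le\max(0,t-2)$.
\end{proof}

\begin{prop}\label{p:even}
Let $H$ be tame and non-bipartite, with $n\ge10$ even, and suppose that $H$ has a critical vertex. If $n=10$, assume also that $H$ has no clique of order five. Then $h(H)\ge g(n+1)$.
\end{prop}

\begin{proof}
Let $n=2k$ and suppose that $h(H)<g(n+1)$. Root $H$ at any critical vertex. Some vertex of $X$ has degree at least $\binom k2$: this is clear if $a>k$, and it follows from Lemma~\ref{l:large} if $a=k$. So a vertex $v$ of maximum degree satisfies $h(H-v)<g(n)$, and we root $H$ at $v$ instead. By~\eqref{eq:M} and Lemma~\ref{l:bal} we have $a=k=b+1$.

By~\eqref{eq:tame} every non-critical $x\in X$ has $\sigma(x)<0$. Lemmas~\ref{l:large} and~\ref{l:second}(a) therefore show that $A$ is a star whose centre $p$ is critical. Each non-critical $x\in X$ must then satisfy $px\in A$ and $\kappa(x)=0$. As $A$ has at most two centres, there are at least three such vertices. Thus $p$ is the only centre, and all $x\in X-p$ satisfy $px\in A$ and $\kappa(x)=0$.

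Let $B'$ be the graph of the pairs in $Y$ that form edges with $p$. It is non-empty, for otherwise $X-p+v$ and $Y+p$ would be independent. If $y_1y_2\in B$ and $y_1y_3\in B'$ with $y_2\ne y_3$, then any distinct $x,x'\in X-p$ yield the Fano plane
\[
vpx,\quad vy_1y_2,\quad vx'y_3,\quad py_1y_3,\quad px'y_2,\quad xy_2y_3,\quad xx'y_1.
\]
So each non-trivial component of $B\cup B'$ lies in $B\sm B'$, lies in $B'\sm B$, or is a single edge of $B\cap B'$. Let $U$ be the number of pairs in $Y$ outside $B\cup B'$, and put $D=|B\cap B'|$. Since $M=\binom b2-|B'|$ and $|A|=b$, we have
\[
\xi=U-D+Z-b.
\]

Some component has between $2$ and $b-2$ vertices, so $U\ge2(b-2)$. If $D=0$, this gives $\xi\ge0$. Let $D\ge1$. If $b\ge5$, then an edge $f\in B\cap B'$ meets $2(b-2)$ of the pairs counted by $U$. Each of the other $D-1$ edges meets at least two such pairs avoiding $f$, and no pair is met by more than two of these edges. Hence $U\ge2(b-2)+D-1$ and $\xi\ge b-5\ge0$. If $b=4$, then for each $f\in B\cap B'$ and $x\in X-p$ the set $f\cup\{v,p,x\}$ contains a hole. It can only be $vpy$ with $y\in f$. So $Z\ge D$, and again $\xi\ge0$. This contradicts $h(H)<g(n+1)$.
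\end{proof}

\begin{prop}\label{p:reg}
Let $H$ be tame and non-bipartite, with $n\ge12$ even, and suppose that $H$ has no critical vertex. If $H-u$ is tame for every vertex $u$ of maximum degree, then $h(H)\ge g(n+1)$.
\end{prop}

\begin{proof}
Let $n=2b+2$ and suppose that $h(H)<g(n+1)$. Take a vertex $u$ of maximum degree $\Delta$, put $H'=H-u$, and write $h(H')=g(n)+\xi$. Then $\xi\ge0$ and
\begin{equation}\label{eq:D}
\Delta\le\binom{b+1}2-1-\xi.
\end{equation}

If $\xi=0$, then $H'\cong N_{n-1}$ by Proposition~\ref{p:odd}. In $N_{n-1}$ all degrees are at least $\binom b2$. Its vertices $p$ and $q$ have degree $\binom{b+1}2-1$ and lie in $2b-2$ common holes. By~\eqref{eq:D}, $p$ has maximum degree in $H$, so $H-p\cong N_{n-1}$ as well. But in $H-p$ the degree of $q$ is at most $\Delta-(2b-2)=\binom{b-1}2$, a contradiction.

So $\xi\ge1$. By~\eqref{eq:av} we have $3h(H')\le(2b-1)\Delta$. With $3g(n)=(2b+2)\binom b2$ and~\eqref{eq:D} this becomes
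\begin{equation}\label{eq:xi}
4(b+1)\xi\le(b-1)(b-2).
\end{equation}
In particular $b\ge8$ and $\xi<b/4$. Suppose that at most two vertices of $H'$ have degree exceeding $\binom b2+\xi$ in $H'$. Summing the degrees gives
\[
(2b+2)\binom b2+3\xi\le(2b-1)\left(\binom b2+\xi\right)+2\left(\binom b2+b-1-\xi\right),
\]
that is, $(b-1)(b-4)\le4(b-3)\xi$. With~\eqref{eq:xi} this yields $(b-4)(b+1)\le(b-2)(b-3)$, which is false for $b\ge6$.

Hence there are three such vertices $v$, $z$, $z'$. Deleting any of them from $H'$ leaves fewer than $g(n-1)$ holes, so they are critical in $H'$. Root $H'$ at $v$. By~\eqref{eq:M}, \eqref{eq:tame} and Lemma~\ref{l:bal} both classes have size $b$. The root of a double star has degree at least $2\binom{b-1}2>\Delta$, so $H'$ is not a double star. By Lemma~\ref{l:second}(b) we may thus assume that $A=\{zz'\}$.

Now $T=vzz'$ is the only edge in $X+v$. By Lemma~\ref{l:count}(a), applied to $T$ and $Y$, we have $\lambda+\sum_{x\in X\sm T}\lambda_x\ge\binom b2$. The degrees of the vertices of $T$ therefore sum to at least $3\bigl(\binom b2-1\bigr)+\binom b2$. By~\eqref{eq:D} they sum to at most $3\bigl(\binom b2+b-2\bigr)$. This forces $b\le6$, a contradiction.
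\end{proof}

\section{Small hypergraphs}\label{sec:small}

Throughout this section $H$ is a non-bipartite hypergraph on $n$ vertices that has no clique of order five.

\begin{lem}\label{l:7}
If $n=7$ and $h(H)\le7$, then $H\cong E_7$.
\end{lem}

\begin{proof}
Let $v$ have maximum degree, and put $S=V-v$ and $L=L(v,S)$. By~\eqref{eq:av} we have $h(S)\le4$, with equality only if all degrees in $H$ are $3$. Each of the $15$ perfect matchings of $S$ is blocked or meets $L$, and each pair lies in three of them. Two triples sharing two vertices are transversal to two common matchings, and two disjoint triples to six. As there is no clique of order five, $S$ contains holes and no vertex lies in all of them.

Suppose that no choice of $v$ leaves two disjoint holes in $S$. Then $h(S)\ge3$. If $h(S)=3$, at most one pair of these holes shares two vertices, since otherwise all three would have a common vertex. So at most $2+3\cdot4$ matchings are accounted for. If $h(S)=4$, then any vertex can serve as $v$, so any two holes of $H$ meet. As all degrees are $3$, they meet in exactly one vertex. Now no matching is blocked and only $9$ meet $L$. Both cases are impossible.

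We can thus root $H$ at $v$ with $a=b=3$, $M\le2$ and $\xi\le-1$. There are $|A||B|\ge|A|+|B|-1$ matchings $\{e,f,xy\}$ with $e\in A$ and $f\in B$. Neither $X$ nor $Y$ is transversal to them. If none of them is blocked, then all these triples $vxy$ are holes. So $M=0$, there are no further mixed holes, and without loss of generality $A=\{e\}$. Then $e\cup f+v$ is a clique for any $f\in B$, which is impossible.

Hence $M=2$, all degrees are $3$, and the two mixed holes in $S$ share zero or two vertices. If they share two, then $L$ has degree sequence $0,0,1,1,2,2$. So $L$ is a path with three edges, and it meets eight matchings. At most eight matchings are blocked, among them the six that match $X$ with $Y$. Two of these six contain a mixed pair of the path. So only $14$ matchings are accounted for.

Thus the two holes are disjoint, and $L$ is a perfect matching. We can write the four holes in $S$ as $P+c$, $P+c'$, $P'+c$, $P'+c'$. The three matchings containing $P$ are not blocked, which forces $P\in L$. Likewise $P'\in L$. So $L=\{P,P',cc'\}$ and $H\cong E_7$.
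\end{proof}

\begin{lem}\label{l:8}
If $n=8$, then $h(H)\ge13$.
\end{lem}

\begin{proof}
Suppose that $h(H)\le12$. By Lemma~\ref{l:E}, $H$ has no induced copy of $E_7$. So by Lemma~\ref{l:7} non-critical vertices have degree at most $h(H)-8\le4$. By~\eqref{eq:av} we can root $H$ at a vertex $v$ with $h(H-v)\le7$. Then $a=4$, $b=3$ and $M\le2$. Non-critical vertices $x\in X$ satisfy $\deg_A(x)\ge\kappa(x)+2$.

Call $x\in X$ \emph{special} if $(X-x)\cup Y$ is the union of two mixed holes. At most one vertex is special. A mixed independent four-set would contain three mixed holes, so each critical $x\in X$ is special or a centre of $A$. If $A$ were a star with centre $p$, the three other vertices of $X$ would be critical, and at least two of them would be special. So $A$ is not a star, and only a special vertex of $X$ can be critical.

If there is a special vertex, the three others have $\kappa\ge1$, so $A$ is complete. If there is none, then $A$ has minimum degree at least $2$ and contains two disjoint edges. Fact~\ref{f:Pasch} then gives two mixed holes with two vertices in $X$ each, and again $A$ is complete. But now Lemma~\ref{l:clique}, applied to $X$ and an edge $f+v$ with $f\in B$, gives $M\ge3$.
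\end{proof}

We record an estimate for rooted hypergraphs with $a=b=4$:
\begin{equation}\label{eq:44}
\text{if neither $A$ nor $B$ is a star, then }M\ge\tfrac32\bigl(|A|+|B|-6\bigr).
\end{equation}
Indeed, for each $f\in B$, Lemma~\ref{l:clique} gives at least $|A|-3$ holes consisting of a vertex of $f$ and two vertices of $X$. As $B$ contains a triangle or two disjoint edges, at least $\frac32(|A|-3)$ mixed holes have two vertices in $X$. The same argument applies to $Y$.

\begin{lem}\label{l:9}
If $n=9$, then $h(H)\ge20$.
\end{lem}

\begin{proof}
Suppose that $h(H)\le19$. By Lemma~\ref{l:8}, non-critical vertices have degree at most $h(H)-13\le6$. By~\eqref{eq:av} we can root $H$ at a vertex $v$ with $h(H-v)\le12$. Lemma~\ref{l:bal} gives $a=b=4$. So $M\le4$ and $\xi\le-1$, and non-critical vertices satisfy $\sigma(z)\le\xi+1$. By Lemma~\ref{l:double}, $H$ is not a double star.

Suppose that neither $A$ nor $B$ is a star. For each of the $16-Z$ mixed pairs $xy$ that form an edge with $v$, there is a blocked matching $\{e,f,xy\}$ with $e\in A$ and $f\in B$. A mixed hole is a transversal of such a matching for at most six pairs $xy$. Hence $2(16-Z)\le6M$, and $M+Z\ge16-2M\ge8$. But~\eqref{eq:44} gives $|A|+|B|\le8$, contrary to $\xi<0$.

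So we may assume that $A$ is a star with centre $p$ and $t$ edges, and that $B$ is not a star. There is no $y\in Y$ for which $Y-y+p$ is independent. For otherwise, in view of the independent set $X-p+v$, either $H$ would be bipartite or rooting it at $p$ would exhibit a double star.

Let $t\ge2$, and suppose that some $z\notin\{v,p\}$ is critical. By Lemma~\ref{l:second}(b), $V\sm\{v,z\}$ splits into mixed independent sets $I$ and $J$ of sizes $4$ and $3$. They contain all $M=4$ mixed holes avoiding $v$, so $z$ lies in none of these. Moreover $I$ has one vertex in one class and three in the other, and it is not of the form $Y-y+p$. So $I$ contains some $x\in X-p$, and $x$ lies in at least two mixed holes inside $I$. Then $\sigma(x)\ge1$, so $x$ is critical, contrary to what we just showed about such vertices. Hence Lemma~\ref{l:star} applies with $\theta=\xi+1$. It gives $t-1-3\theta\le t-2$, which is false.

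Finally let $A=\{px\}$ and $T=vpx$. Let $x'$ and $x''$ be the other vertices of $X$, and let $m$ holes have two vertices in $T$ and one in $Y$. In the notation of Lemma~\ref{l:count}, the inequality $\xi\le-1$ implies $\lambda+\lambda_{x'}+\lambda_{x''}+m\le6$. That lemma gives $\lambda+\frac34(\lambda_{x'}+\lambda_{x''})\ge6$. So $\lambda=6$ and $\lambda_{x'}=\lambda_{x''}=m=0$.

Since there is no clique of order five, each pair in $Y$ forms a hole with some vertex of $T$, and hence with exactly one. If this vertex were not the same for the three pairs of a triple $Q\subseteq Y$, the vertices of $T$ would have distinct free matchings on $Q+x'$. So one vertex $s\in T$ forms holes with all pairs in $Y$. Then $Y+s$ and $X+v-s$ are independent, a contradiction.
\end{proof}

\begin{lem}\label{l:10}
If $n=10$, then $h(H)\ge29$, and $h(H)\ge30$ if $H$ has a critical vertex. If $n=11$, then $h(H)\ge40$, and $H$ is tame if it has a critical vertex.
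\end{lem}

\begin{proof}
For $n=10$, $H$ is tame by Lemma~\ref{l:9}, so a critical vertex gives $h(H)\ge30$ by Proposition~\ref{p:even}. If $h(H)\le28$, then~\eqref{eq:av} and Lemma~\ref{l:9} provide one.

Let $n=11$. If $v$ is critical, then each $H-z$ is bipartite or has the critical vertex $v$. So $H$ is tame, and $h(H)\ge40$ by Proposition~\ref{p:odd}. If $h(H)\le39$, then~\eqref{eq:av} and the case $n=10$ provide a critical vertex.
\end{proof}

\begin{lem}\label{l:11}
If $n=11$ and $h(H)=40$, then $H$ has a critical vertex.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{l:10} all degrees are at most $11$. So one vertex $o$ has degree $10$, and the vertices in $R=V-o$ have degree $11$. For $x\in R$ the hypergraph $H-x$ has $29$ holes and hence no critical vertex. Thus $h(H-x-y)\ge20$ for all $y\ne x$ by Lemma~\ref{l:9}. This means that
\begin{equation}\label{eq:cod}
d(xy)\ge2\quad\text{and}\quad d(xo)\ge1\qquad\text{for all distinct }x,y\in R.
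\end{equation}
Call a pair in $R$ \emph{rich} if its degree is at least $3$. The set $R$ contains $30$ holes, and the numbers $d(xy)-2$ for pairs in $R$ sum to $10$.

\emph{Every hole $T\subseteq R$ contains a rich pair.} Otherwise $S=V\sm T$ contains $40-33+6-1=12$ holes, and $|L(t,S)|=8$ for all $t\in T$. By Lemma~\ref{l:8}, $S$ splits into independent sets $X$ and $Y$. Their sizes are $4,4$ with four mixed holes in $S$, or $5,3$ with one. By~\eqref{eq:cod} the degrees of the mixed pairs sum to at least $28$ or $25$, respectively. So at least $20$ holes consist of a mixed pair and a vertex of $T$. Some $t\in T$ lies in seven of them, and thus forms at most one hole with a pair inside $X$ or $Y$. In the first case this contradicts~\eqref{eq:44} for $S+t$. In the second case it contradicts Lemma~\ref{l:clique}, applied to four vertices of $X$ and an edge $tyy'$ with $y,y'\in Y$.

Since $d(xy)\le3(d(xy)-2)$ for rich pairs, these lie in at most $30$ holes altogether. So equality holds throughout. There are exactly ten rich pairs, each lies in exactly three holes, all inside $R$, and each hole in $R$ contains exactly one rich pair.

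\emph{If $xy$ is rich and $xyu$, $xyu'$ are holes, then $uu'$ is rich.} Otherwise $xy$ is the only rich pair in $Q=\{x,y,u,u'\}$, and $h(Q)=2$. So $S=V\sm Q$ contains $40-44+13-2=7$ holes, and $|L(t,S)|=6$ for all $t\in Q$. If $S$ induces $E_7$, then by Lemma~\ref{l:E} the pairs joining $P$ to $P'$ have degree $0$, contrary to~\eqref{eq:cod}.

By Lemma~\ref{l:7}, $S$ therefore splits into independent sets $X$ and $Y$ of sizes $4$ and $3$, with two mixed holes in $S$. The degrees of the mixed pairs sum to at least $20$. So some $t\in Q$ forms at least four holes with mixed pairs, and at most two with pairs inside $X$ or $Y$. For $z\in Y+t$ put $m_z=|L(z,X)|$. The sum of $m_z$ over $Y$ is at most $2$. We choose a pair $f\subseteq Y$ that forms an edge with $t$, as follows. If $m_t=2$, all pairs are available, and we take two vertices with the smallest values $m_z$. If $m_t=1$, at most one pair is unavailable, and we let $f$ contain a vertex with $m_z=0$. If $m_t=0$, we take any available pair. In each case the values $m_z$ on $f+t$ are at most $2$, $1$, $0$ in some order. So these vertices have distinct free matchings on $X$, a contradiction.

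Now let $u\in R$ lie in $i$ rich pairs. Then $d(uo)=22-18-i$. So $11-3i-(4-i)=7-2i$ holes consist of $u$ and a rich pair avoiding $u$. This number is odd and hence positive. By the previous claim, $u$ lies in a triangle of rich pairs. A graph with ten vertices and ten edges in which every vertex lies in a triangle would be a disjoint union of triangles. This is impossible.
\end{proof}

\section{Multigraphs}\label{sec:multi}

The links of the vertices of a clique form a multigraph. We study its complement, that is, the weights introduced in Section~\ref{sec:pre}, in order to prove the following.

\begin{prop}\label{p:K5}
Suppose that $H$ has $n$ vertices and contains a clique of order five. For $n=8,9,10,11$ we have $h(H)\ge11,18,28,40$, respectively. If $n=12$ and all degrees are at most $14$, then $h(H)\ge55$.
\end{prop}

\subsection{Cliques of order five}
Fix a clique $K$ of order five and put $R=V\sm K$. Let $w$ denote weights with respect to $K$, and let $\ell(u)=|L(u,K)|$. For $U\subseteq R$ put
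\[
\ell(U)=\sum_{u\in U}\ell(u)\qquad\text{and}\qquad\Phi(U)=\ell(U)+w(U).
\]
Then $h(H)=\Phi(R)+h(R)$. A \emph{zero pair} is a pair of weight $0$. A zero pair $uu'$ is a \emph{claw pair} if $K$ can be written as $C\cup\{i,j\}$ so that $L(u,K)$ and $L(u',K)$ are the stars joining $i$ and $j$, respectively, to the three-set $C$.

\begin{lem}\label{l:pair}
If $\ell(u),\ell(u')\ge2$, then $\Phi(\{u,u'\})\ge7$ unless $uu'$ is a claw pair. If $uu'$ is a claw pair and $z$ is a third vertex of $R$, then $\ell(z)+w(zu)+w(zu')\ge7$ unless
\begin{equation}\label{eq:exc}
\bigl(\ell(z),w(zu),w(zu')\bigr)\in\{(2,2,2),(4,1,1)\}.
\end{equation}
\end{lem}

\begin{proof}
Say that $u$ \emph{closes} $k\in K$ if no perfect matching of $K-k$ is free for $u$, and that $u$ \emph{restricts} $k$ if exactly one is. All three matchings are free for $k$. So each $k$ forms a hole with $uu'$, is closed by $u$ or $u'$, or is restricted by both. The numbers of closed and restricted vertices are as follows.
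\[
\begin{array}{c|cccccc}
L(u,K)&\text{2 edges}&K_3&K_{1,3}&\text{other, 3 edges}&K_{1,4}&\text{other, 4 edges}\\\hline
\text{closed}&0&2&1&0&4&\le2\\
\text{restricted}&\le2&0&3&\le3&0&\le5
\end{array}
\]
Thus $(\ell(u),\ell(u'))=(2,2),(2,3),(2,4)$ imply $w(uu')\ge3,2,1$, respectively. If $\ell(u)=\ell(u')=3$ and $w(uu')=0$, then both graphs are copies of $K_{1,3}$. Such a star restricts its leaves and closes the vertex it misses. So the centre of each star is missed by the other, and $uu'$ is a claw pair. The second assertion is Lemma~\ref{l:E} with $P=\{u,i\}$ and $P'=\{u',j\}$.
\end{proof}

We shall also use the following consequence of Lemma~\ref{l:clique}:
\begin{equation}\label{eq:9}
\text{a four-set in $R$ without zero pairs has weight at least }9.
\end{equation}

\begin{lem}\label{l:Phi}
Let $U\subseteq R$ satisfy $\ell(u)\ge2$ for all $u\in U$. If $|U|=3,4,5,6$, then $\Phi(U)\ge12,19,27,38$, respectively. For $|U|=5$ we also have $4\Phi(U)\ge95+w(U)$.
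\end{lem}

\begin{proof}
\emph{Three vertices.} Let $U=\{x,y,z\}$ and suppose that $\Phi(U)\le11$. By Lemma~\ref{l:pair} there is no claw pair in $U$, and $2\ell(U)+w(U)\ge21$. Up to symmetry this leaves two possibilities for the values of $\ell$ on $x,y,z$. They are $3,4,4$ with $w(U)=0$, or $4,3,3$ with $w(U)=w(yz)=1$.

Fix $k\in K$. Call $i\in K-k$ \emph{forbidden} for $x$ if $xki$ or $yzi$ is a hole, and similarly for $y$ and $z$. Distinct vertices $i,j,l$ that are not forbidden for $x,y,z$, respectively, would yield the Fano plane $xki$, $yzi$, $ykj$, $xzj$, $zkl$, $xyl$, $ijl$. By Hall's theorem, one of $x,y,z$ has four forbidden vertices, or they have at least six in total.

The first alternative occurs for at most two vertices $k$. Indeed, in the first case it needs degree $4$ in $L(y,K)$ or $L(z,K)$, and in the second case degree at least $3$ in $L(x,K)$. Summing over $k$ we count at least $2\cdot4+3\cdot6=26$ forbidden vertices. But there are at most $2\ell(U)+4w(U)\le24$.

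\emph{Four vertices.} By Lemma~\ref{l:clique}, the two heaviest perfect matchings of $U$ have total weight at least $5$. If there is no claw pair, Lemma~\ref{l:pair} applied to the pairs of the third matching gives $\Phi(U)\ge7+7+5$. Let $uu'$ be a claw pair, let $z$ and $z'$ be the other vertices, and suppose that $\Phi(U)\le18$. Then $z$ and $z'$ satisfy~\eqref{eq:exc} and $w(zz')=0$. Lemma~\ref{l:clique} forces both to be of type $(2,2,2)$. Now $\Phi(\{z,z'\})=4$ contradicts Lemma~\ref{l:pair}.

\emph{Five vertices.} We have $4\Phi(U)=\sum_{u\in U}\Phi(U-u)+w(U)\ge95+w(U)$. Fact~\ref{f:FS}, summed over the four-subsets of $K$, gives $w(U)\ge10$. So $\Phi(U)\ge27$.

\emph{Six vertices.} Suppose that $\Phi(U)\le37$. By the cases already proved,
\begin{equation}\label{eq:del}
\text{deleting one, two, three vertices lowers $\Phi(U)$ by at most $10$, $18$, $25$.}
\end{equation}
If $U$ has no zero pair, then~\eqref{eq:9} gives $w(U)\ge45/2$ and Lemma~\ref{l:pair} gives $5\ell(U)+w(U)\ge105$. Together these yield $\Phi(U)\ge39$. So let $xy$ be a zero pair. Suppose that $w(zx)+w(zy)\ge3$ for all other $z\in U$. Then~\eqref{eq:del} shows that $xy$ is a claw pair and that all these sums equal $3$. Lemma~\ref{l:pair} now gives $\Phi(U)\ge6+4\cdot7+5$, a contradiction.

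So a triple $T\subseteq U$ of least weight has $\tau=w(T)\le2$. (The choice of such an extremal triple is modelled on the proof of~\cite[Proposition~3.4]{BR}.) For $u\in U\sm T$ let $s(u)$ be the total weight of the pairs joining $u$ to $T$. Since $\Phi(T)\ge12$, the three numbers $s(u)$ sum to at most $13$ by~\eqref{eq:del}. By Lemma~\ref{l:clique}, either a perfect matching of $T+u$ has weight at least $5$, or $s(u)\ge8-\tau\ge6$.

Take $u$ with $s(u)\le4$, and name the vertices of $T$ as $x,y,z$ so that $w(ux)+w(yz)\ge5$. The minimality of $\tau$ gives $w(uy)+w(uz)\ge\tau-w(yz)$, and hence $2w(yz)\ge\tau+1$. Thus $w(yz)=\tau\in\{1,2\}$ and $w(xy)=w(xz)=0$.

Call $u\in U\sm T$ \emph{close} if $w(ux)\ge5-\tau$. By~\eqref{eq:del} for $x$, at most two vertices are close. Let $u$ not be close. Then either $s(u)\ge8-\tau$, or one of $uy$, $uz$ has weight at least $5$. In the latter case $s(u)\ge5+\tau$ by the minimality of $\tau$. For $\tau=1$ the numbers $s(u)$ would thus sum to at least $4+4+6$. So $\tau=2$.

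Now $s(u)+w(ux)\ge6$ for close vertices. For the other vertices $s(u)+w(ux)\ge7$. Indeed, if $w(ux)=0$ and $w(uy),w(uz)\le4$, then Lemma~\ref{l:clique} gives $s(u)=8$. Next, $2\ell(x)+\ell(y)+\ell(z)\ge14$ by Lemma~\ref{l:pair}. Here we use that if, say, $xy$ is a claw pair, then $z$ violates~\eqref{eq:exc} and so $\ell(z)\ge5$. Consequently, deleting $xy$ and deleting $xz$ lower $\Phi(U)$ by amounts whose sum is at least $14+2\tau+19=37$. This contradicts~\eqref{eq:del}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:K5}}
We distinguish two cases.

\smallskip
\emph{First Case: Any six vertices contain at least two holes.}
\smallskip

Then $\ell(u)\ge2$ for all $u\in R$, and Lemma~\ref{l:Phi} settles $n=8$, $9$ and $11$. For $n=10$ we are done unless $R$ is a clique. Exchanging $K$ and $R$ then exchanges $\ell(R)$ and $w(R)$. So we may assume that $w(R)\ge\Phi(R)/2$, whence $w(R)\ge14$. Now $4\Phi(R)\ge109$, as required.

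Let $n=12$ and suppose that $h(H)\le54$. Fact~\ref{f:7} gives $\Phi(R)\le49$. Moreover,
\[
\Phi(R)+\ell(R)=\sum_{k\in K}d(k)\le70,\qquad 5\Phi(R)+\ell(R)=\sum_{u\in R}\Phi(R-u)\ge7\cdot38.
\]
Hence $\Phi(R)=49$, $\ell(R)=21$, $w(R)=28$, and $\Phi(R-u)=38$ for all $u\in R$. It follows that $\Phi(R\sm T)=49-11|T|+w(T)$ for all $T\subseteq R$. By Lemma~\ref{l:Phi}, triples have weight at least $3$ and four-sets at least $7$.

Since $w(R)<\frac32\binom72$, there is a zero pair $xy$ by~\eqref{eq:9}. The five numbers $w(zx)+w(zy)$ are at least $3$, and their sum is $22-\ell(x)-\ell(y)$. If $xy$ is a claw pair, four of them equal $3$. The corresponding vertices have $\ell(z)\ge4$, contrary to $\ell(R)=21$. So all five equal $3$.

Any two of these five vertices $z,z'$ have $w(zz')\ge1$, because four-sets have weight at least $7$. If $w(zx)$ and $w(z'x)$ both lie in $\{0,1\}$ or both in $\{2,3\}$, then the two matchings of $\{x,y,z,z'\}$ avoiding $xy$ have weights $3,3$ or $4,2$. In this situation Lemma~\ref{l:clique} gives $w(zz')\ge3$. There are at least four such pairs, so $w(R)\ge15+10+2\cdot4>28$, a contradiction.

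\smallskip
\emph{Second Case: Some six-set $S$ contains $\eta\le1$ holes.}
\smallskip

We now put $R=V\sm S$ and take $w$ and $\ell$ with respect to $S$. No perfect matching of $S$ is blocked, so $L(u,S)$ meets all of them for each $u\in R$. We argue as in~\cite[Lemma~2.3]{BR}. By Tutte's theorem, the maximal graphs on six vertices without a perfect matching have the complements $K_{1,5}$, $K_4$, $K_{1,1,3}$ and $K_{3,3}$. So $L(u,S)$ contains one of these graphs. Thus $\ell(u)\ge6$ unless $L(u,S)$ is a spanning star. In that case we call $u$ a \emph{twin} of its centre. If there are $s$ twins, then
\begin{equation}\label{eq:S}
h(H)\ge\eta+6|R|-s+w(R).
\end{equation}

If $u$ is a twin of $c$, then $S'=S-c+u$ again contains at most one hole. Let $u'$ be a twin of $c'$. Since $L(u',S')$ meets every perfect matching of $S'$, the triple $uu'c'$ is a hole if $c'\ne c$, and $w(uu')\ge5$ if $c'=c$. By symmetry, \emph{any two twins form a pair of weight at least $2$}. This settles $n=8$, and also $n=9$ unless $s=1$.

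Let $n=9$, $s=1$ and $h(H)\le17$. Then $\eta=w(R)=0$, and the two non-twins $u'$, $u''$ have $\ell=6$. With $u$ and $S'$ as above, $u$ is isolated in $L(u',S')$ and in $L(u'',S')$. So $L(u',S)$ and $L(u'',S)$ are copies of $K_4$. Deleting a common vertex of these copies from $S$ leaves a clique of order five in which both become triangles. As $w(u'u'')=0$, this contradicts Lemma~\ref{l:pair}.

There are three cliques of order four in $S$ that cover every vertex twice. So four-sets in $R$ have weight at least $6$ by Lemma~\ref{l:clique}, and five-sets at least $12$ by Fact~\ref{f:FS}. Since $S$ contains a clique of order $6-\eta$, Lemma~\ref{l:clique} also shows that a four-set with three twins has weight at least $10-\eta$. Four twins have weight at least $12$. With~\eqref{eq:S} this settles $n=10$.

By summing over its four-subsets, a five-set $U\subseteq R$ with $j=3,4,5$ twins has weight at least $13-\eta$, $16$, $20$, respectively. So in all cases
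\begin{equation}\label{eq:U}
w(U)\ge\max(12,\,2j+7-\eta).
\end{equation}
With~\eqref{eq:S} this settles $n=11$.

Finally let $n=12$. Summing~\eqref{eq:U} over the six five-subsets of $R$ gives $w(R)\ge18$ and $4w(R)\ge10s+42-6\eta$. The latter inequality is strict if $s=3$, as some five-subset then has $j=2$. For every $s$ it follows that $w(R)+3\eta>2s+12$. Therefore
\[
\sum_{c\in S}d(c)=3\eta+2\ell(R)+w(R)\ge3\eta+72-2s+w(R)>6\cdot14,
\]
contrary to the hypothesis on the degrees. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

The constructions in Section~\ref{sec:con} show that the stated numbers are attained. For the converse let $H$ be a non-bipartite hypergraph on $n$ vertices. The case $n=7$ is Fact~\ref{f:7}. For $8\le n\le11$ the required number of holes is provided by Proposition~\ref{p:K5} if $H$ has a clique of order five, and by Lemmas~\ref{l:8}--\ref{l:10} otherwise.

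Now let $n\ge12$, and suppose inductively that for every $n'$ with $11\le n'<n$ all non-bipartite hypergraphs on $n'$ vertices have at least $g(n'+1)$ holes. In particular, $H$ is tame.

\smallskip
\emph{First Case: $n\ge13$ is odd.}
\smallskip

Proposition~\ref{p:odd} shows that $h(H)\ge g(n+1)$, with equality only if $H\cong N_n$.

\smallskip
\emph{Second Case: $n\ge12$ is even.}
\smallskip

Suppose that $h(H)<g(n+1)$. By Proposition~\ref{p:even}, $H$ has no critical vertex. In view of Proposition~\ref{p:reg}, we reach a contradiction once we know that $H-u$ is tame for every vertex $u$ of maximum degree. For $n\ge14$ this follows from the induction hypothesis.

Let $n=12$. By tameness and~\eqref{eq:av} we have $40\le h(H-u)\le\frac34\cdot54$. So $h(H-u)=40$ and $d(u)\le14$. By Proposition~\ref{p:K5}, $H$ has no clique of order five. Lemma~\ref{l:11} now shows that $H-u$ has a critical vertex, and so it is tame by Lemma~\ref{l:10}. This completes the proof of Theorem~\ref{thm:main}. \qed

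\end{document}
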